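\documentclass[nofootinbib,aps,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\begin{document}

\title{\Large Shadows of the $\gamma$-metric and of general Weyl rods:\\ a sharp threshold and analytic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\gamma$-metric is the Weyl vacuum field of a uniform rod of line density $\gamma/2$. Ray tracing indicates that it casts a shadow when $\gamma\geq1/2$. We prove this for every inclination, including the limit $\gamma\to\infty$, and extend the threshold to non-uniform rods. A rod with any piecewise monotone density $0\leq\lambda\leq\Lambda<1$ casts a shadow of positive area in almost every direction if and only if $\lambda\geq1/4$ on an interval. Observers on the axis are an exception: they see a shadow for every $\gamma>0$. Although the geodesic equations do not separate, we also enclose the edge of the $\gamma$-metric shadow between explicit curves for $1/2\leq\gamma\leq2$, at every inclination. In this range the shadow contains the central disk of radius $4M$, and for all $\gamma\geq1$ it lies in the central disk of radius $2eM$. Both radii are optimal. Off the axis, the area therefore jumps from zero to at least $16\pi M^2$ at $\gamma=1/2$.
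\end{abstract}

\maketitle

\section{Introduction}

The images of M87$^*$ and Sgr A$^*$ from the Event Horizon Telescope (EHT) \cite{EHT1,EHT2} raise the question of whether an object needs a horizon in order to look like a black hole. The usual test compares its shadow with the observed one. For the Kerr metric, Carter's constant \cite{Carter} gives the shadow in closed form. For most other vacuum solutions one traces rays numerically and stops them a small distance from the singularity. A dark patch found in this way may be a shadow, or it may be produced by the cutoff.

The Zipoy-Voorhees solution, or $\gamma$-metric \cite{Zipoy,Voorhees}, illustrates the difficulty. Its geodesic motion is in general not integrable \cite{Lukes,Maciejewski}. Its shadow was computed numerically in \cite{Abdikamalov,Galtsov}, where dark regions appeared also for $\gamma<1/2$. Shaikh, Paul, Banerjee and Sarkar \cite{SPBS} showed that photons with non-zero axial angular momentum always turn back in that range, and concluded that there is no shadow. For $\gamma\geq1/2$ their ray-traced shadows agree with the M87$^*$ data. The comparison was extended to Sgr A$^*$ in \cite{Shaikh}, and recent work has dealt with accretion images \cite{Toktarbay,Sen}.

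The closest analytic study is that of Gal'tsov and Kobialko \cite{Galtsov}, who obtained the equatorial width of the shadow and analysed the transversely trapping surfaces \cite{Yoshino} of this metric. We are not aware of an analytic enclosure of the whole shadow, or of a shadow criterion for non-uniform sources.

We supply both here. The threshold $\gamma=1/2$ turns out to be a special case of a local condition, $\lambda\geq1/4$, on the line density of a Weyl rod. The value $1/4$ is familiar from the infinite Levi-Civita line mass, whose circular geodesics become null there \cite{Gautreau}. We also find that the no-shadow conclusion of \cite{SPBS} holds off the axis but fails on it. For the $\gamma$-metric itself we construct Carter-like quantities that are monotonic along infalling rays. They give non-perturbative bounds on the shadow, which become exact for the Schwarzschild metric.

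Section \ref{sec:metric} sets up the metrics and their null geodesics. The threshold is derived in section \ref{sec:rods} and the bounds in section \ref{sec:bounds}. Section \ref{sec:eht} applies the bounds to observations, and section \ref{sec:concl} concludes. We take $G=c=1$.

\section{Weyl rods, the $\gamma$-metric and their properties}
\label{sec:metric}

A Weyl metric has the form \cite{Griffiths}
\begin{equation}
ds^2=-e^{2U}dt^2+e^{-2U}\left[e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2\right],
\end{equation}
where $k_\rho=\rho(U_\rho^2-U_z^2)$, $k_z=2\rho U_\rho U_z$, and $k\to0$ at infinity. Coordinate subscripts denote derivatives. The rod is the segment $\rho=0$, $|z|\leq m$, and its potential is
\begin{equation}
U=-\int_{-m}^{m}\frac{\lambda(z')\,dz'}{\sqrt{\rho^2+(z-z')^2}},\qquad 0\leq\lambda\leq\Lambda,\qquad M=\int\lambda\,dz>0 .
\label{eq:U}
\end{equation}
The density need only be measurable, and we set it to zero outside the rod.

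Consider a photon of unit energy and axial angular momentum $L$. With a suitable parameter, its position ${\bf x}=(\rho,z)$ obeys
\begin{equation}
\dot{\bf x}={\bf p},\qquad \dot{\bf p}=\tfrac12\nabla{\cal V},\qquad |{\bf p}|^2={\cal V}=e^{2f}\left(1-\frac{L^2}{B^2}\right),
\label{eq:motion}
\end{equation}
where $f=k-2U$ and $B=\rho e^{-2U}$. Thus $B\geq|L|$ along the ray, and its path is a geodesic of ${\cal V}(d\rho^2+dz^2)$. For $L=0$ we allow negative $\rho$ when a ray crosses the regular axis.

We trace rays inward from an observer at infinity with inclination $\theta_o$. The screen coordinates $(\alpha,\beta)$ satisfy
\begin{equation}
L=-\alpha\sin\theta_o,\qquad p_\theta^2+\frac{L^2}{\sin^2\theta}\to\alpha^2+\beta^2\quad\mbox{at the observer}.
\label{eq:screen}
\end{equation}
A ray is \emph{captured} if it tends to the rod. As in \cite{SPBS}, the shadow ${\cal S}(\theta_o)$ is the set of screen points whose rays are captured.

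We use two standard consequences of asymptotic flatness. Rays depend continuously on $(\alpha,\beta)$. Escape to infinity is an open condition on the initial data, and the asymptotic direction is approached locally uniformly in those data.

The $\gamma$-metric has $\lambda=\gamma/2$, so $M=\gamma m$. In terms of the Erez-Rosen coordinates $(r,\theta)$, put
\begin{equation}
x=\frac rm-1=\cosh\xi,\quad S=\sin^2\theta,\quad D=x^2-1+S,\quad \epsilon=1-\gamma^2,\quad \mu=\epsilon m^2=m^2-M^2 .
\end{equation}
The quadrupole moment is $M\mu/3$. We have $\rho=m\sinh\xi\sin\theta$, $z=mx\cos\theta$, and
\begin{equation}
e^{2U}=\left(\frac{x-1}{x+1}\right)^{\gamma},\qquad e^{2k}=\left(\frac{x^2-1}{D}\right)^{\gamma^2}.
\end{equation}
Since $d\rho^2+dz^2=m^2D(d\xi^2+d\theta^2)$, the equations of motion keep the form (\ref{eq:motion}) in the $(\xi,\theta)$ plane after a change of parameter. The potential becomes
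\begin{equation}
V(x,S)=W\left(R^2-\frac{L^2}{S}\right),\qquad W=\left(\frac{D}{x^2-1}\right)^{\epsilon},\qquad R^2=m^2\frac{(x+1)^{2\gamma+1}}{(x-1)^{2\gamma-1}},
\label{eq:V}
\end{equation}
and $B=R\sin\theta$. For $\gamma\geq1/2$ the infimum of $R$ occurs at $x=2\gamma$. It is the known equatorial critical impact parameter \cite{Galtsov,SPBS},
\begin{equation}
b_\gamma=m\,(2\gamma+1)^{\gamma+1/2}(2\gamma-1)^{1/2-\gamma}.
\label{eq:b}
\end{equation}
As $d\ln(b_\gamma/M)/d\gamma=2\,{\rm arccoth}(2\gamma)-1/\gamma>0$, it increases from $b_{1/2}=4M$ through $b_1=3\sqrt3M$ to $b_\infty=2eM$.

\subsection{The limit $\gamma\to\infty$}

At fixed $M$ the rod shrinks to a point, $mx\to r$, and $\xi-\ln(2/m)\to\ln r$. The result is the Chazy-Curzon metric \cite{Griffiths}, with $R=re^{2M/r}$, $W=e^{-M^2S/r^2}$ and $\mu=-M^2$. The convergence is smooth on compact subsets of $r>0$. The identities below therefore pass to the limit when $mx$ is used as the radial variable, and the arguments given for $\gamma>2$ cover $\gamma=\infty$ as well.

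\section{Optical properties and shadows of Weyl rods}
\label{sec:rods}

Let $Z$ be the set of points $z_0$ such that the essential supremum of $\lambda$ on every neighbourhood of $z_0$ is at least $1/4$. For any rod with $\Lambda<1$ we prove the following.

\begin{itemize}
\item[(A1)] If $\lambda\geq1/4$ on an interval, then ${\cal S}(\theta_o)$ contains a non-empty open set for every $\theta_o$.
\item[(A2)] If $Z$ is empty, then ${\cal S}(\theta_o)$ lies in the line $\alpha=0$ for every $0<\theta_o<\pi$. If $Z$ is finite or countable, then ${\cal S}(\theta_o)$ has zero area for almost every $\theta_o$.
\item[(A3)] If $\lambda$ has any positive lower bound on an interval, then ${\cal S}(0)$ and ${\cal S}(\pi)$ contain non-empty open sets.
\end{itemize}

A density with finitely many monotone pieces either satisfies the hypothesis of (A1) or has finite $Z$. For such densities the criterion is therefore necessary and sufficient. These statements include the $\gamma$-metric for $\gamma<2$. We establish the conclusion of (A1) for $2<\gamma\leq\infty$ in subsection \ref{sec:heavy}, and for $\gamma=2$ in section \ref{sec:bounds}.

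\subsection{Two preliminary facts}

Identify the meridian plane with the complex plane of $\rho+iz$, and define
\begin{equation}
q=\rho U_\rho,\qquad s=\rho U_z,\qquad \omega=q-1+is .
\end{equation}
The equations for $k$ and the definition of $B$ give
\begin{equation}
\rho\nabla f=\omega^2-1,\qquad \rho\nabla\ln B=-1-2\omega .
\label{eq:grad}
\end{equation}
Substituting $z'=z-\rho\cot\vartheta$ in the derivatives of Eq.~(\ref{eq:U}), we find
\begin{equation}
q=\int_0^\pi\lambda\sin\vartheta\,d\vartheta>0,\qquad s=\int_0^\pi\lambda\cos\vartheta\,d\vartheta .
\label{eq:qs}
\end{equation}
For any angle $a$, keeping only the positive part of $\sin(\vartheta+a)$ gives $q\cos a+s\sin a\leq\Lambda(1+\cos a)$. Hence $(q,s)$ lies in the disk with centre $(\Lambda,0)$ and radius $\Lambda$. This is our first fact:
\begin{equation}
q^2+s^2\leq2\Lambda q,\qquad |\omega|^2\leq1-2(1-\Lambda)q .
\label{eq:disk}
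\end{equation}

The second fact, which we call the \emph{half-plane principle}, produces rays that reach a prescribed point. Let $H$ be a closed half-plane containing points $P_j\to\infty$ whose polar angles tend to $\theta_o$. Suppose that $f$ is smooth and bounded on a slightly larger closed half-plane $H'$, and that in $H'\setminus H$ it increases strictly along the normals leading away from $H$. Then each point $O\in H$ is reached by an $L=0$ ray that comes from the observer within $H$.

To prove this, join $O$ to $P_j$ by a shortest path in $H'$ for the metric $e^{2f}(d\rho^2+dz^2)$. Orthogonal projection onto $H$ shortens any path that leaves $H$. The shortest path therefore stays in $H$ and is a geodesic. Along a subsequence, the initial directions at $O$ converge. The limiting geodesic is minimizing, so it escapes to infinity. Its asymptotic direction is $\theta_o$ by the local uniformity noted in section \ref{sec:metric}. Reversing it gives the ray.

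\subsection{Existence of the shadow}

Suppose that $\lambda\geq\lambda_0>0$ for $|z-z_0|<2\eta$, and consider the box $0<\rho<\eta$, $|z-z_0|<\eta$. In the box, the range $\pi/4\leq\vartheta\leq3\pi/4$ in Eq.~(\ref{eq:qs}) gives $q\geq\sqrt2\lambda_0$. By Eq.~(\ref{eq:disk}), $|\omega|$ is then bounded by a constant less than one. If $\lambda_0=1/4$, we also have $-2U\geq{\rm arsinh}(\eta/\rho)$, and so $B\geq2\eta$. From Eq.~(\ref{eq:grad}),
\begin{equation}
\rho\nabla\ln\sqrt{\cal V}=-1+\nu,\qquad \nu=\omega^2-\frac{L^2(1+2\omega)}{B^2-L^2}.
\end{equation}
Thus $|\nu|\leq\kappa<1$ throughout the box in two situations: when $L=0$, and when $\lambda_0=1/4$ and $|L|$ is small.

Write the unit tangent of a ray as $-e^{i\chi}$, so that $\chi=0$ points straight at the rod. Let $dl$ be Euclidean length and $d\sigma=dl/\rho$. The Euclidean curvature of the ray is the normal derivative of $\ln\sqrt{\cal V}$. Hence
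\begin{equation}
\left|\frac{d\chi}{d\sigma}+\sin\chi\right|\leq\kappa,\qquad \frac{d\ln\rho}{d\sigma}=-\cos\chi .
\end{equation}
Choose $\chi_0<\pi/2$ with $\sin\chi_0>\kappa$. A ray that starts at $\rho=\rho_0$ with $|\chi|<\pi-\chi_0$ enters the cone $|\chi|\leq\chi_0$ before $\sigma_0=\pi/(\sin\chi_0-\kappa)$, and cannot leave that cone. While it is in the box, therefore,
\begin{equation}
\rho\leq\rho_0\,e^{2\sigma_0-\sigma\cos\chi_0},\qquad \int dl\leq\frac{\rho_0\,e^{2\sigma_0}}{\cos\chi_0}.
\end{equation}
If it starts close enough to $(0,z_0)$, it is too short to leave the box, and it is captured.

It remains to connect such rays to the observer. Equations (\ref{eq:grad}) and (\ref{eq:disk}) give $f_\rho<0$ for all $\rho>0$. The half-plane principle thus applies to $H=\{\rho\geq\delta\}$ for any $\delta>0$ and any $\theta_o$. It provides an $L=0$ ray arriving at $O=(\delta,z_0)$ with $|\chi|\leq\pi/2$.

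Fix $\delta$ small. Rays from all nearby screen points pass near $O$ with $|\chi|<\pi-\chi_0$ and small $|L|$. If $\lambda_0=1/4$ they are all captured, which proves (A1). For an observer on the axis they all have $L=0$, so any $\lambda_0>0$ suffices. This proves (A3).

\subsection{Absence of the shadow}

If $z_0\notin Z$, then $\lambda\leq\lambda_1<1/4$ almost everywhere near $z_0$. Equation (\ref{eq:U}) gives $B=O(\rho^{1-4\lambda_1})$ near $(0,z_0)$. Since $B\geq|L|$, a ray with $L\neq0$ cannot accumulate at that point. This is a local version of the turning-point argument of \cite{SPBS}, and it proves the first part of (A2).

Now let $Z$ be at most countable. The limit set of a captured ray with $L\neq0$ is a connected subset of $Z$, so it is a single point. Also $\lambda\leq1/4$ almost everywhere, because almost every point of the set $\{\lambda>1/4\}$ belongs to $Z$. Equation (\ref{eq:disk}) with $\Lambda=1/4$ gives $q\leq1/2$ and
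\begin{equation}
{\rm Re}\,\omega^2=(1-q)^2-s^2\geq1-\tfrac52q+2q^2\geq\tfrac14 .
\end{equation}
Hence $\rho f_\rho\geq-3/4$, and $e^f=O(\rho^{-3/4})$ as $\rho\to0$, uniformly in $z$.

At fixed $L\neq0$, the flow (\ref{eq:motion}) preserves the symplectic area of a family of rays. This area is $d\theta_o\,d\beta$ at infinity. On a curve crossed by the rays it is $dl\,dp_\parallel$, where $|p_\parallel|\leq e^f$. Rays tending to $(0,z_0)$ cross the semicircle of radius $\delta$ about that point, so their measure is at most
\begin{equation}
2\int_{\rm semicircle}e^f\,dl=O(\delta^{1/4}).
\end{equation}
Let $\delta\to0$, sum over $z_0\in Z$, and integrate over $L$. The captured rays then have zero measure with respect to $\sin\theta_o\,d\theta_o\,d\alpha\,d\beta$. Fubini's theorem completes the proof of (A2).

\subsection{The $\gamma$-metric with $2<\gamma\leq\infty$}
\label{sec:heavy}

For $\gamma>2$ the side of the rod repels light, and we look for capture near its ends. Kodama and Hikida showed that the ends are degenerate horizons for $\gamma=2,3$ and $\gamma\geq4$ \cite{Kodama}, but we need no extension of the spacetime. We show instead that the level surfaces of
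\begin{equation}
\Phi=k-U
\end{equation}
trap rays with small $L$, in the spirit of \cite{Yoshino,Galtsov}.

Work in the $(\xi,\theta)$ plane, with $u=\gamma/x$ and $g=\gamma/\sinh\xi$. For this metric $q=\gamma xS/D$ and $s=\gamma\sinh\xi\sin\theta\cos\theta/D$, so
\begin{equation}
0\leq q\leq u,\qquad q^2+s^2=uq,\qquad |\omega|^2=1+(u-2)q .
\end{equation}
We have $\nabla U=g(1,0)$, $\nabla k=g(q,-s)$ and $\nabla\ln R=g(u^{-1}-2,0)$. Put $F=\ln(R\sqrt W)=\ln R+(1-\gamma^{-2})k$. For $u>2$, the unit tangent to a level curve of $\Phi$ is $T=(s,q-1)/|\omega|$. Whenever $\dot\Phi=0$, the equations of motion give
\begin{equation}
\ddot\Phi=e^{2F}g^2\left[\left(1-\frac{L^2}{B^2}\right){\cal M}+\frac{L^2}{B^2}\,{\cal N}\right],
\label{eq:Phiddot}
\end{equation}
where $g^2{\cal M}={\rm Hess}\,\Phi(T,T)+\nabla F\cdot\nabla\Phi$ and $g^2{\cal N}=\nabla\ln B\cdot\nabla\Phi$. Using $s\cot\theta=g(1-q/u)$, we obtain
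\begin{align}
{\cal N}&=(1-u^{-1})(1-2q),\\
g^{-2}\,\nabla F\cdot\nabla\Phi&=(2-u^{-1})(1-q)+(1-\gamma^{-2})(u-1)q .
\label{eq:FPhi}
\end{align}

For the Hessian, write $\Phi=-\gamma^2\,{\rm Re}\ln\sinh(\xi+i\theta)+(\gamma^2\ln\sinh\xi-U)$. The second part depends only on $\xi$ and has second derivative $-g^2(1-u^{-1})$. The complex number $\sinh(\xi+i\theta)$ is parallel to $s+iq$ and has squared modulus $D$, with $\gamma^2/D=g^2(1-uq/\gamma^2)$. Therefore
\begin{equation}
g^{-2}\,{\rm Hess}\,\Phi(T,T)=\left(1-\frac{uq}{\gamma^2}\right)\left[\frac{2q(u-1)^2}{u|\omega|^2}-1\right]-\frac{(u-1)q(u-q)}{u|\omega|^2}.
\label{eq:Hess}
\end{equation}
Adding Eqs.~(\ref{eq:FPhi}) and (\ref{eq:Hess}) and substituting $\gamma=ux$, we find
\begin{align}
u|\omega|^2{\cal M}&=(1-x^{-2})\,G_0+x^{-2}\,G_1,\\
G_0&=1-q+q^2+(u-2)\left[1+3(u-1)q\right]+(u-1)(u-2)^2q^2,\nonumber\\
G_1&=\frac{u-1}{u}\left[u-q+(u-2)q(3u-2q)\right]+(u-1)(u-2)^2q^2 .\nonumber
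\end{align}
Both $G_0$ and $G_1$ are positive for $u>2$, so ${\cal M}>0$ there.

Fix $u_1>2$ and consider the region $u\geq u_1$. Where $q<1/2$, we also have ${\cal N}>0$, so $\ddot\Phi>0$. Where $q\geq1/2$, we have $|\omega|^2\leq uq$ and $|{\cal N}|\leq2q$, and the last terms of $G_0$ and $G_1$ give ${\cal M}\geq(1-2/u_1)^2q$. In this part of the region $S\geq(x^2-1)/(2\gamma x)$, and hence
\begin{equation}
B^2\geq\frac{m^2(x+1)^4}{2\gamma x}\left(\frac{x+1}{x-1}\right)^{2\gamma-2}\geq\frac{M^2e^{2u}}{2u^3}\geq M^2 .
\end{equation}
For all sufficiently small $|L|$, Eq.~(\ref{eq:Phiddot}) therefore yields
\begin{equation}
\dot\Phi=0\quad\Longrightarrow\quad\ddot\Phi>0\qquad\mbox{throughout }u\geq u_1 .
\label{eq:trap}
\end{equation}

Next we show that rays from the observer enter this region. By reflection symmetry we may take $\theta_o\leq\pi/2$. On the plane $z=M/2>m$, with $y=\cos\theta\in[0,1]$,
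\begin{equation}
q=\frac{2y(1-y^2)}{1-4y^4/\gamma^2}<1 .
\end{equation}
Indeed, this vanishes at $y=1$ and is at most $2y/(1+y^2)$ otherwise. By compactness in $y$, the inequality persists on nearby planes. There $f_z=2(q-1)U_z<0$.

The half-plane principle thus applies to $\{z\geq z_1\}$ for some $z_1$ with $m<z_1<M/2$. It gives an $L=0$ ray from the observer to the axis point $O=(0,z_1)$, where $u=M/z_1>2$.

Choose $2<u_1<M/z_1$, and let $\Phi_1>0$ be the value of $-U$ at $u=u_1$. Since $k\leq0$, with equality on the axis, the set $\Phi>\Phi_1$ lies in $u>u_1$ and contains $O$. Our ray starts with $\Phi=0$, so at some point it has $\Phi>\Phi_1$ and $\dot\Phi>0$. The same holds for rays from all nearby screen points. By Eq.~(\ref{eq:trap}), $\dot\Phi$ then stays positive along each of them.

If one of these rays accumulated at a point off the rod, $\Phi$ would have a finite limit along it. The ray with the limiting position and momentum would have constant $\Phi$, contradicting Eq.~(\ref{eq:trap}). Since the region $u>2$ is bounded, all these rays are captured. The shadow therefore contains a non-empty open set at every inclination.

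\section{Analytic bounds on the shadow of the $\gamma$-metric}
\label{sec:bounds}

Define two regions of the screen by
\begin{align}
{\cal E}:&\quad \frac{\alpha^2}{b_\gamma^2}+\frac{\beta^2}{b_\gamma^2+\mu\sin^2\theta_o}\leq1,
\label{eq:E}\\
{\cal C}:&\quad {\cal Q}\equiv\beta^2+(\alpha^2+\mu)\cos^2\theta_o\leq h(L)\equiv\inf_{x>1}V(x,1).
\label{eq:C}
\end{align}
Let ${\cal E}^\circ$ and ${\cal C}^\circ$ be given by the corresponding strict inequalities. We prove that, at every inclination,
\begin{equation}
\boxed{
\begin{array}{ll}
{\cal E}^\circ\subset{\cal S}\subset{\cal C} &\quad\mbox{for } 1/2\leq\gamma\leq1,\\[2pt]
{\cal C}^\circ\subset{\cal S}\subset{\cal E} &\quad\mbox{for } 1\leq\gamma\leq2,\\[2pt]
{\cal S}\subset{\cal E} &\quad\mbox{for } 2<\gamma\leq\infty .
\end{array}}
\label{eq:main}
\end{equation}
For $\gamma=1$ both regions are the disk of radius $3\sqrt3M$.

\subsection{Monotonic substitutes for Carter's constant}

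Differentiating Eq.~(\ref{eq:V}) gives
\begin{align}
V_x&=\frac{2W}{x^2-1}\left[(x-2\gamma)R^2-\epsilon x\,\frac{SR^2-L^2}{D}\right],
\label{eq:Vx}\\
V_{xS}&=-\frac{2\epsilon\gamma W}{(x^2-1)D}\left[\left(2-\frac{\gamma xS}{D}\right)R^2+\frac{\gamma xL^2}{D}\right].
\label{eq:VxS}
\end{align}
The mixed derivative is what prevents separation of variables. However, $S/D\leq1/x^2$, so the bracket in Eq.~(\ref{eq:VxS}) is positive for $x>\gamma/2$. In that region $V_{xS}$ has the sign of $\gamma-1$. For $\gamma\leq2$ the region is the whole exterior.

For a fixed reference latitude $S_*$, define $\Delta=p_\xi^2-V(x,S_*)$. Since $\dot p_\xi=V_\xi/2$, on an infalling part of a ray we have
\begin{equation}
\frac{d\Delta}{dx}=V_x(x,S)-V_x(x,S_*).
\label{eq:mono}
\end{equation}
Thus $\Delta$ is monotonic for as long as $x>\gamma/2$ and $S\geq S_*$. At large $x$, $R^2(W-1)\to\mu S$. With Eq.~(\ref{eq:screen}), the value of $\Delta$ at the observer is
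\begin{equation}
\Delta_\infty=\mu(\sin^2\theta_o-S_*)-\alpha^2-\beta^2+L^2/S_* .
\end{equation}

We make two choices of $S_*$. The first is $S_*=1$, for which $\Delta_\infty=-{\cal Q}$. The second is $S_*=L^2/b^2$ with a constant $b>|L|$. It gives
\begin{equation}
\Delta=p_\xi^2-W(x,S_*)(R^2-b^2),\qquad
\Delta_\infty=(b^2+\mu\sin^2\theta_o)\left(1-\frac{\alpha^2}{b^2}\right)-\beta^2 .
\label{eq:Delta}
\end{equation}
When $L=0$, we take Eq.~(\ref{eq:Delta}) with $S_*=0$ as the definition of $\Delta$. Equation (\ref{eq:mono}) still holds, and $S\geq S_*$ is automatic.

\subsection{The prolate case, $1/2\leq\gamma\leq1$}

Take a point of ${\cal E}^\circ$ and use Eq.~(\ref{eq:Delta}) with $b=b_\gamma$, so that $\Delta_\infty>0$. While $\Delta>0$, we have
\begin{equation}
V(x,S)\geq p_\xi^2>W(x,S_*)(R^2-b^2)\geq0 .
\end{equation}
The ray therefore keeps falling inward. Both $W$ and $R^2-L^2/S$ are non-decreasing in $S$, so the inequality also forces $S\geq S_*$. Equation (\ref{eq:mono}) then gives $d\Delta/dx\leq0$, and $\Delta$ cannot decrease as the ray falls. Hence $p_\xi^2\geq\Delta_\infty>0$ all the way to $\xi=0$. This proves ${\cal E}^\circ\subset{\cal S}$.

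For the outer bound, note that $V_x(x,1)$ has the sign of
\begin{equation}
\left[(x-\gamma)^2-1\right]R^2+\epsilon L^2 .
\label{eq:sign}
\end{equation}
The derivative of this expression has the sign of
\[
(x-\gamma)(x^2-1)+(x-2\gamma)\left[(x-\gamma)^2-1\right].
\]
For $1<x\leq2\gamma$ the first term is positive and the second is non-negative. For $x>2\gamma$ the first exceeds $x-1\geq x-2\gamma$, and the second is at least $-(x-2\gamma)$. The expression (\ref{eq:sign}) is therefore increasing. Once $V_x(x,1)$ is positive, it stays positive at all larger $x$.

The choice $S_*=1$ gives $p_\xi^2\leq V(x,1)-{\cal Q}$ on the first infalling leg of any ray. Suppose ${\cal Q}>h(L)$, and pick $x'$ with $V(x',1)<{\cal Q}$. The infimum $x_t$ of $x$ on that leg satisfies $x_t>x'$ and $V(x_t,1)>V(x',1)$. Consequently
\[
V_x(x,S)\geq V_x(x,1)>0\qquad\mbox{for all }x\geq x_t .
\]
Thus $\ddot\xi>0$ there, and the ray turns and escapes. This proves ${\cal S}\subset{\cal C}$.

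\subsection{The oblate case, $\gamma\geq1$}

For $\gamma\leq2$, the choice $S_*=1$ now gives $p_\xi^2\geq V(x,1)-{\cal Q}\geq h(L)-{\cal Q}$ while the ray falls. On ${\cal C}^\circ$ the last quantity is a positive constant, so the ray is captured.

For the outer bound we allow any $\gamma\geq1$. Since $SR^2\geq L^2$ along a ray, Eq.~(\ref{eq:Vx}) shows that $\ddot\xi>0$ for $x>2\gamma$. A captured ray therefore falls monotonically to $x=2\gamma$, and it has $|L|\leq b_\gamma$. Use Eq.~(\ref{eq:Delta}) with any $b>b_\gamma$. Then $\Delta>0$ at $x=2\gamma$.

We claim that $\Delta>0$ implies $S\geq S_*$ when $x\geq2\gamma$. In this range $e^{-4U}\leq\exp[4\gamma\,{\rm arccoth}(2\gamma)]\leq9$. Hence, for $0<S\leq S_*$,
\begin{equation}
\frac{SV_S}{W}=\frac{L^2}{S}-|\epsilon|\frac{SR^2-L^2}{D}\geq b^2-\frac{|\epsilon|R^2}{x^2}\geq27M^2-9M^2>0 .
\end{equation}
So $S<S_*$ would give $p_\xi^2\leq V(x,S)<V(x,S_*)$, which proves the claim.

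Now follow the ray back from $x=2\gamma$ to the observer. While $\Delta>0$, the claim and Eq.~(\ref{eq:mono}) give $d\Delta/dx\geq0$. Hence $\Delta_\infty>0$. Letting $b\to b_\gamma$ proves ${\cal S}\subset{\cal E}$ and completes the proof of Eq.~(\ref{eq:main}).

\subsection{Size of the shadow and the transition at $\gamma=1/2$}

For $\gamma\leq2$, Eq.~(\ref{eq:sign}) with $L=0$ shows that $h(0)$ is attained at $x=\gamma+1$. This radius also appears in the trapping-surface analysis of \cite{Galtsov}. Writing $h(0)=c_\gamma^2$, we find
\begin{equation}
c_\gamma=m\,(\gamma+1)^{1-\gamma^2}(\gamma+2)^{\gamma(\gamma+2)/2}\,\gamma^{\gamma(\gamma-2)/2}.
\label{eq:c}
\end{equation}
The ratio $c_\gamma/M$ decreases with $\gamma$. Indeed, with $\tau=1/(\gamma+1)$,
\begin{align}
\frac{d}{d\gamma}\ln\frac{c_\gamma}{M}&=-\frac1\gamma+\gamma\ln(1-\tau^2)+\ln\frac{1+\tau}{1-\tau}\nonumber\\
&=-\sum_{j\geq2}\left[\left(1+\frac1j-\frac{2}{2j-1}\right)\tau^{2j-1}+\left(1-\frac1j\right)\tau^{2j}\right]<0 .
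\end{align}

For $\gamma\leq1$ we have $W\geq1$, so $h(L)\leq c_\gamma^2-L^2$. Both inequalities reverse for $1\leq\gamma\leq2$. Also ${\cal Q}+L^2=\alpha^2+\beta^2+\mu\cos^2\theta_o$. For $1/2\leq\gamma\leq2$, Eq.~(\ref{eq:main}) therefore places the entire edge of the shadow between the central circles of radii
\begin{equation}
b_\gamma\qquad\mbox{and}\qquad\sqrt{c_\gamma^2-\mu\cos^2\theta_o}\, .
\label{eq:annulus}
\end{equation}
In particular, it lies between the radii $b_\gamma$ and $c_\gamma$ listed in Table \ref{tab}.

\begin{table}[h]
\caption{Rounded values of the closed expressions (\ref{eq:b}) and (\ref{eq:c}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\gamma$ & $1/2$ & $2/3$ & $0.9$ & $1$ & $3/2$ & $2$\\ \hline
$b_\gamma/M$ & $4$ & $4.841$ & $5.135$ & $5.196$ & $5.333$ & $5.379$\\
$c_\gamma/M$ & $6.233$ & $5.705$ & $5.306$ & $5.196$ & $4.882$ & $4.741$
\end{tabular}
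\end{ruledtabular}
\end{table}

It follows that the shadow contains the open central disk of radius $4M$ for all $1/2\leq\gamma\leq2$. For all $\gamma\geq1$ it lies in the closed central disk of radius $b_\gamma\leq2eM$.

Neither constant can be improved. Capture requires $|L|\leq b_\gamma$, and equatorial rays with $|L|<b_\gamma$ are captured. The edge-on half-width is thus exactly $b_\gamma$, which equals $4M$ at $\gamma=1/2$ and $2eM$ at $\gamma=\infty$.

By (A2), the off-axis area is zero for $\gamma<1/2$. It therefore jumps by at least $16\pi M^2$ at the threshold.

The same estimates determine the effect of a numerical cutoff for $\gamma<1/2$. Suppose rays are absorbed at $r=2m+\delta r$, with $\delta r<M$. Now $R$ is increasing, and its minimum outside the cutoff is $b_\delta\simeq2m(\delta r/2m)^{1/2-\gamma}$ for small $\delta r$. The proof of the inner bound shows that the dark patch contains the open ellipse (\ref{eq:E}), with $b_\delta$ in place of $b_\gamma$.

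Conversely, an absorbed ray has $|\alpha|\sin\theta_o\leq b_\delta$. It also has $|\beta|\leq c_\gamma$. Otherwise ${\cal Q}>V(\gamma+1,1)$, and the ray turns and escapes within $x>\gamma+1$, where the expression (\ref{eq:sign}) is positive. For each off-axis observer, the dark area is therefore bounded above and below by positive multiples of $(\delta r)^{1/2-\gamma}$. This gives the rate of the shrinking seen in \cite{SPBS}.

\section{Constraining the $\gamma$-metric using the analytic bounds}
\label{sec:eht}

For M87$^*$, Ref.~\cite{SPBS} uses the conditions $2R_{av}/M=11.0\pm1.5$ and $\Delta C<0.1$, based on \cite{EHT1}. If $\ell$ is the distance of the edge from the origin of the screen, and brackets denote the angular average, then
\begin{equation}
R_{av}^2=\langle\ell^2\rangle,\qquad (\Delta C)^2=\frac{\langle(\ell-R_{av})^2\rangle}{R_{av}^2}=2\left(1-\frac{\langle\ell\rangle}{R_{av}}\right).
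\end{equation}
Suppose $\ell_1\leq\ell\leq\ell_2$. Averaging $(\ell-\ell_1)(\ell_2-\ell)\geq0$ gives $(\ell_1+\ell_2)\langle\ell\rangle\geq2R_{av}\sqrt{\ell_1\ell_2}$. Hence
\begin{equation}
(\Delta C)^2\leq\frac{2(\sqrt{\ell_2}-\sqrt{\ell_1})^2}{\ell_1+\ell_2}.
\end{equation}
By the monotonicity of $b_\gamma/M$ and $c_\gamma/M$, we have $4.84<\ell/M<5.71$ for $2/3\leq\gamma\leq1$, and $4.74<\ell/M<5.38$ for $1\leq\gamma\leq2$. Thus, for all $2/3\leq\gamma\leq2$ and all inclinations,
\begin{equation}
9.48<2R_{av}/M<11.42,\qquad \Delta C<0.083 .
\end{equation}

For $\theta_o\leq60^\circ$, which includes the jet inclination of $17^\circ$, the lower bound on the diameter exceeds $9.5M$. Table \ref{tab} shows this for $\gamma\leq3/2$. For $3/2\leq\gamma\leq2$, Eq.~(\ref{eq:annulus}) and $c_2=128M/27$ give
\[
\ell^2/M^2\geq(128/27)^2+5/36>(4.75)^2 .
\]
On this whole parameter region, the agreement with M87$^*$ found numerically in \cite{SPBS} follows without ray tracing.

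The bounds also turn a measurement of shape into a limit on the quadrupole. Let $A$ be the ratio of height to width of the edge-on shadow. Equation (\ref{eq:main}) gives $A^2-1\geq\mu/b_\gamma^2$ for $\gamma\leq1$, and the reverse inequality for $\gamma\geq1$. Therefore
\begin{equation}
\left|\gamma^{-2}-1\right|\leq\frac{b_\gamma^2}{M^2}\,|A^2-1|\leq4e^2\,|A^2-1|\qquad(1/2\leq\gamma\leq\infty).
\end{equation}
The edge-on shadow is strictly taller than it is wide for $1/2\leq\gamma<1$, and strictly wider than it is tall for $\gamma>1$. It is circular only for the Schwarzschild metric. This test requires neither the mass nor the distance of the source.

\section{Conclusions}
\label{sec:concl}

We have shown that the shadow threshold of the $\gamma$-metric extends to an infinite-dimensional family of vacuum solutions. For Weyl rods with $\Lambda<1$, an arbitrarily short segment with $\lambda\geq1/4$ produces a shadow in every direction, whereas reaching $1/4$ only at isolated points does not. For the $\gamma$-metric the existence question is settled for all $0<\gamma\leq\infty$ and all inclinations: the shadow has positive area exactly when $\gamma\geq1/2$ or the observer is on the axis.

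The fixed sign of the non-separable part of the photon potential also yields the enclosures (\ref{eq:main}). These give the optimal radii $4M$ and $2eM$, the discontinuity at $\gamma=1/2$, and a bound on the quadrupole from the edge-on shape.

Some cases remain open. We have not treated non-uniform rods whose density reaches one. For $\gamma>2$ we have proved positive area and an outer bound, but no explicit inner bound. In that range, and for $1/2\leq\gamma<2/3$, the full comparison with the EHT data still rests on the numerical work of \cite{SPBS,Shaikh}.

\begin{thebibliography}{99}

\bibitem{EHT1} Event Horizon Telescope Collaboration, Astrophys. J. Lett. {\bf 875}, L1 (2019).

\bibitem{EHT2} Event Horizon Telescope Collaboration, Astrophys. J. Lett. {\bf 930}, L12 (2022).

\bibitem{Carter} B. Carter, {\em Global structure of the Kerr family of gravitational fields}, Phys. Rev. {\bf 174}, 1559 (1968).

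\bibitem{Zipoy} D. M. Zipoy, {\em Topology of some spheroidal metrics}, J. Math. Phys. {\bf 7}, 1137 (1966).

\bibitem{Voorhees} B. H. Voorhees, {\em Static axially symmetric gravitational fields}, Phys. Rev. D {\bf 2}, 2119 (1970).

\bibitem{Lukes} G. Lukes-Gerakopoulos, {\em The non-integrability of the Zipoy-Voorhees metric}, arXiv:1206.0660.

\bibitem{Maciejewski} A. J. Maciejewski, M. Przybylska and T. Stachowiak, {\em Nonexistence of the final first integral in the Zipoy-Voorhees space-time}, arXiv:1302.4234.

\bibitem{Abdikamalov} A. B. Abdikamalov, A. A. Abdujabbarov, D. Ayzenberg, D. Malafarina, C. Bambi and B. Ahmedov, {\em Black hole mimicker hiding in the shadow: Optical properties of the $\gamma$-metric}, Phys. Rev. D {\bf 100}, 024014 (2019).

\bibitem{Galtsov} D. V. Gal'tsov and K. V. Kobialko, {\em Photon trapping in static axially symmetric spacetime}, Phys. Rev. D {\bf 100}, 104005 (2019).

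\bibitem{SPBS} R. Shaikh, S. Paul, P. Banerjee and T. Sarkar, {\em Shadows and thin accretion disk images of the $\gamma$-metric}, arXiv:2105.12057.

\bibitem{Shaikh} R. Shaikh, {\em Testing black hole mimickers with the Event Horizon Telescope image of Sagittarius A$^*$}, arXiv:2208.01995.

\bibitem{Toktarbay} S. Toktarbay, M. Khassanov, A. Muratkhan, Z. Muratkhan, A. Taukenova and H. Quevedo, {\em Thin accretion-disc transfer functions in the q-metric spacetime: quadrupolar lensing signatures}, arXiv:2609.07259.

\bibitem{Sen} G. Sen, R. Shaikh, S. Chakrabarti and S. Das, {\em Probing horizonless compact objects through observable signatures and images of accretion disk}, arXiv:2611.23452.

\bibitem{Yoshino} H. Yoshino, K. Izumi, T. Shiromizu and Y. Tomikawa, {\em Extension of photon surfaces and their area: Static and stationary spacetimes}, arXiv:1704.04637.

\bibitem{Gautreau} R. Gautreau and R. B. Hoffman, Nuovo Cimento B {\bf 61}, 411 (1969).

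\bibitem{Griffiths} J. B. Griffiths and J. Podolsk\'y, {\em Exact Space-Times in Einstein's General Relativity}, Cambridge University Press (2009).

\bibitem{Kodama} H. Kodama and W. Hikida, {\em Global structure of the Zipoy-Voorhees-Weyl spacetime and the $\delta=2$ Tomimatsu-Sato spacetime}, Class. Quantum Grav. {\bf 20}, 5121 (2003).

\end{thebibliography}
\end{document}
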